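\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\des}{des}

\begin{document}
\title{Lecture hall $P$-partitions without ties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the main generating function identity of Br\"and\'en and Leander for $s$-lecture hall $P$-partitions. After a small perturbation that removes all ties, the identity is read off from the gaps of one increasing sequence. The same argument gives its six variants. We also give an elementary proof of their real-rootedness theorem for ordinal sums of anti-chains, under a condition on the labeling without which the interlacing assertion of that theorem is false.
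\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}
Given positive integers $s_1,\ldots,s_n$, the integer solutions of $0\leq \lambda_1/s_1\leq\cdots\leq\lambda_n/s_n$ are known as $s$-\emph{lecture hall partitions}. They go back to Bousquet-M\'elou and Eriksson \cite{BME}, and Savage and Schuster \cite{SS} enumerated them in terms of inversion sequences. Br\"and\'en and Leander \cite{BL} replaced the chain of inequalities by an arbitrary labeled poset. Their main theorem \cite[Theorem 3.2]{BL} writes the multivariate generating function as a sum over colored linear extensions, and it contains Stanley's formula for $P$-partitions \cite[Ch.~3.15]{EC1}.

The proof in \cite{BL} first reduces to chains by Stanley's decomposition lemma. It then compares quotients and remainders in four cases, and finally shifts the quotients to remove strict inequalities. In Section \ref{gener} we reach the same parametrization in one step, quoting no earlier result. The perturbation of Section \ref{ties} makes every inequality strict, so it only remains to sort the values and record the gaps. The variants of the theorem, which \cite{BL} mostly obtains from auxiliary posets, come from moving the two ends of the sorted sequence. In Section \ref{roots} we treat the real-rootedness theorem \cite[Theorem 5.2]{BL}. There a double induction and the interlacing theorem of Savage and Visontai \cite{SV} are replaced by the Lehmer code and an observation about sums of vectors in the plane.

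The individual devices are not new. Moving lattice points off the walls of a decomposition is standard in Ehrhart theory, see e.g.\ \cite{BS}. Descents appear as carries in Stanley's note \cite{St77}. The closest argument known to us is that of Liu and Stanley \cite[Section 3]{LS}, who recover quotients from remainders in the fundamental parallelepiped of a naturally labeled chain.

\section{Lecture hall $P$-partitions}\label{ties}
We keep the notation of \cite{BL}. Throughout, $P=([p],\preceq)$ is a partial order on $[p]=\{1,\ldots,p\}$, and $s:[p]\to\ZZ_+$ is any map. Write $\NN(P,s)$ for the set of all $f:[p]\to\NN$ such that $x\prec y$ implies
$$
f(x)/s(x)\leq f(y)/s(y), \quad\mbox{with strict inequality if } x>y.
$$
Division with remainder gives $f=q(f)s+r(f)$, where $0\leq r(f)<s$ pointwise. The series to be computed is
$$
F_{(P,s)}(\xx,\yy)=\sum_{f\in\NN(P,s)}\yy^{r(f)}\xx^{q(f)},\qquad\mbox{where } \xx^q=x_1^{q(1)}\cdots x_p^{q(p)}.
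$$
Let $\LL(P,s)$ be the set of pairs $\tau=(\pi,r)$ in which $\pi=\pi_1\cdots\pi_p$ is a linear extension of $P$, and $r:[p]\to\NN$ satisfies $r<s$. The \emph{descent set} $D_1(\tau)$ consists of those $i\in[p-1]$ for which $r(\pi_i)/s(\pi_i)>r(\pi_{i+1})/s(\pi_{i+1})$, or these two fractions are equal and $\pi_i>\pi_{i+1}$.

Put $S=s(1)\cdots s(p)$, and fix real numbers $\eps,\delta$ with $0<p\eps<\delta<1/S$. For any $f:[p]\to\NN$ define
$$
\hat f(x)=\frac{f(x)}{s(x)}+\eps x .
$$
The first term is an integer multiple of $1/S$, and the second lies strictly between $0$ and $1/S$. So these numbers are ordered by their first terms, with ties broken by the label $x$. In particular $\hat f$ is injective, and the definitions above take the following form.
\begin{itemize}
\item[(a)] $f\in\NN(P,s)$ if and only if $\hat f(x)<\hat f(y)$ whenever $x\prec y$.
\item[(b)] $\hat f$ has integer part $q(f)$ and nonzero fractional part $\hat r$, where $r=r(f)$.
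\item[(c)] $i\in D_1(\tau)$ if and only if $\hat r(\pi_i)>\hat r(\pi_{i+1})$.
\end{itemize}

\section{The main generating functions}\label{gener}
Given $\pi$, let $m_i=x_{\pi_{i+1}}\cdots x_{\pi_p}$ for $0\leq i\leq p$, so that $m_p=1$. We write $\chi(\cdot)$ for $1$ or $0$ according as the enclosed statement is true or false.

\begin{theorem}[{\cite[Theorem 3.2]{BL}}]\label{main}
For every labeled poset $P$ and every $s:[p]\to\ZZ_+$,
$$
F_{(P,s)}(\xx,\yy)=\sum_{\tau=(\pi,r)\in\LL(P,s)}\yy^r\prod_{i=0}^{p-1}\frac{m_i^{\chi(i\in D_1(\tau))}}{1-m_i}.
$$
\end{theorem}

\begin{proof}
Given $f:[p]\to\NN$, sort the values of $\hat f$ as
$$
0=z_0<z_1<\cdots<z_p,\qquad z_i=\hat f(\pi_i),
$$
and put $\tau=(\pi,r(f))$. By (a), $f\in\NN(P,s)$ if and only if $\tau\in\LL(P,s)$.

Now fix $\tau=(\pi,r)$. By (b), the maps $f$ that give $\tau$ correspond to the increasing sequences $z$ with $z_0=0$ in which $z_i$ has fractional part $\theta_i=\hat r(\pi_i)$. Put $\theta_0=0$. Since $\theta_i\neq\theta_{i+1}$, the inequality $z_i<z_{i+1}$ says precisely that
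\begin{equation}\label{carry}
\fl{z_{i+1}}-\fl{z_i}=a_i+\chi(\theta_i>\theta_{i+1})\quad\mbox{for some } a_i\in\NN.
\end{equation}
Hence these maps are parametrized by $(a_0,\ldots,a_{p-1})\in\NN^p$. (The number $a_i$ is the integer part of the gap $z_{i+1}-z_i$.) By (b) and (c),
$$
\xx^{q(f)}=\prod_{i=0}^{p-1}m_i^{\fl{z_{i+1}}-\fl{z_i}}=\prod_{i=0}^{p-1}m_i^{a_i+\chi(i\in D_1(\tau))}.
$$
Sum over the $a_i$, and then over $\tau$.
\end{proof}

The remaining identities of \cite{BL} concern positive or bounded $f$. For positive $f$ one may also write $f=q'(f)s+r'(f)$ with $0<r'(f)\leq s$. Let $F^+_{(P,s)}$ and $G_{(P,s)}$ be the sums of $\yy^{r(f)}\xx^{q(f)}$ and of $\yy^{r'(f)}\xx^{q'(f)}$, respectively, over the positive $f\in\NN(P,s)$. Let $F_n$, $F^+_n$ and $G_n$ be the parts of $F_{(P,s)}$, $F^+_{(P,s)}$ and $G_{(P,s)}$ that come from $f\leq ns$. Let $F'_n$ be the part of $F_{(P,s)}$ that comes from $f<ns$.

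The set $D_2(\tau)$ is $D_1(\tau)$ with $0$ added if $r(\pi_1)=0$, and $D(\tau)$ is $D_1(\tau)$ with $p$ added if $r(\pi_p)>0$. Further $D_4=D_2\cup D$, and $D_3(\tau)$ is defined like $D_1(\tau)$ with $r+1$ in place of $r$. For any such set-valued statistic $E$, put
$$
\Phi_E=\sum_{\tau\in\LL(P,s)}\yy^r\prod_{i=0}^{p-1}\frac{m_i^{\chi(i\in E(\tau))}}{1-m_i},\qquad
\Psi_E=\sum_{\tau\in\LL(P,s)}\yy^r\prod_{i=0}^{p}\frac{(tm_i)^{\chi(i\in E(\tau))}}{1-tm_i}.
$$

\begin{proposition}[{\cite[Theorems 3.3 and 3.4, Proposition 3.5]{BL}}]\label{variants}
We have $F^+_{(P,s)}=\Phi_{D_2}$ and $G_{(P,s)}=y_1\cdots y_p\,\Phi_{D_3}$. Moreover
\begin{align*}
\sum_{n\geq0}F_nt^n&=\Psi_D, & \sum_{n\geq0}F'_nt^n&=\Psi_{D_1\cup\{p\}},\\
\sum_{n\geq0}F^+_nt^n&=\Psi_{D_4}, & \sum_{n\geq0}G_nt^n&=y_1\cdots y_p\,\Psi_{D_3\cup\{p\}}.
\end{align*}
\end{proposition}

\begin{proof}
The conditions $f>0$, $f<ns$ and $f\leq ns$ are equivalent to $\hat f>\delta$, $\hat f<n$ and $\hat f<n+\delta$, respectively. We impose them on the ends of the sequence $z$ in the proof of Theorem \ref{main}.

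For $f>0$, start at $z_0=\theta_0=\delta$. Then $\theta_0>\theta_1$ exactly when $r(\pi_1)=0$.

For an upper bound, append $z_{p+1}=n$ or $z_{p+1}=n+\delta$, with fractional part $\theta_{p+1}$. In the first case $\theta_p>\theta_{p+1}$ always, and in the second case exactly when $r(\pi_p)>0$. Now \eqref{carry} applies for $0\leq i\leq p$, and the pairs $(f,n)$ that give $\tau$ are parametrized by $\NN^{p+1}$. The differences in \eqref{carry} add up to $n$, so the weight $t^n$ replaces each $m_i$ by $tm_i$.

For $G_{(P,s)}$ and $G_n$, sort $\hat f-\delta$ instead, with $z_0=0$ and, for $G_n$, $z_{p+1}=n$. This function has integer part $q'(f)$ and nonzero fractional part $\widehat{r'(f)}-\delta$. Writing $r'(f)=r+1$, we find that $D_3$ takes the place of $D_1$.
\end{proof}

The $(P,s)$-\emph{Eulerian polynomial} is $A_{(P,s)}(t)=(1-t)^{p+1}\sum_{n\geq0}F_n(\mathbf 1,\mathbf 1)t^n$. Proposition \ref{variants} gives
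\begin{equation}\label{euler}
A_{(P,s)}(t)=\sum_{\tau\in\LL(P,s)}t^{|D(\tau)|}.
\end{equation}

Reciprocity follows as in \cite{BL}, except that its case check becomes a reflection. Let $(P^*,s^*)$ be $(P,s)$ with each label $x$ renamed $x^*=p+1-x$, and let $\xx^*=(x_p,\ldots,x_1)$.

\begin{corollary}[{\cite[Theorem 3.9]{BL}}]
As rational functions,
$$
G_{(P^*,s^*)}(\xx^*,\yy^*)=(-1)^p\frac{\yy^s}{x_1\cdots x_p}F_{(P,s)}(\xx^{-1},\yy^{-1}).
$$
\end{corollary}

\begin{proof}
Match $\tau\in\LL(P,s)$ with $\tau^*=(\pi_1^*\cdots\pi_p^*,r^*)\in\LL(P^*,s^*)$, where $r^*(x^*)=s(x)-1-r(x)$. The perturbed value of $r^*+1$ at $x^*$ is $1+(p+1)\eps-\hat r(x)$. Hence $D_3(\tau^*)=[p-1]\setminus D_1(\tau)$. The terms indexed by $\tau^*$ and $\tau$ on the two sides therefore agree, since $m^{-d}/(1-m^{-1})=-m^{1-d}/(1-m)$ and $m_0=x_1\cdots x_p$.
\end{proof}

\section{Real-rootedness}\label{roots}
Savage and Visontai \cite{SV} proved that $A_{(P,s)}(t)$ is real-rooted for naturally labeled chains. Br\"and\'en and Leander passed to ordinal sums of anti-chains, and Jochemko and Menon \cite{JM} recently treated rooted trees. All three papers rely on \cite[Theorem 2.3]{SV}. That theorem is proved in \cite{SV} with the Chudnovsky--Seymour theory of compatible polynomials, and in \cite{YZ} by interlacing. Lemma \ref{words} below is a known consequence of it, but we prove the lemma directly. The idea of evaluating an interlacing sequence at a point of the upper half-plane can be found in Fisk \cite[Section 3.13]{Fisk}.

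Suppose $g$ and $h$ are real-rooted with positive leading coefficients, with zeros $\alpha_1\geq\alpha_2\geq\cdots$ and $\beta_1\geq\beta_2\geq\cdots$, respectively. We write $g\ll h$ if $\beta_1\geq\alpha_1\geq\beta_2\geq\alpha_2\geq\cdots$, and by convention also if $g$ or $h$ is zero. A sequence is \emph{interlacing} if $g\ll h$ whenever $g$ precedes $h$. For a word $w$ of real numbers, $\des(w)$ is the number of $i$ with $w_i>w_{i+1}$.

\begin{lemma}\label{words}
Let $C_1,\ldots,C_\ell$ be nonempty finite subsets of $\RR$. For $c\in C_1$, let $W_c(t)$ be the sum of $t^{\des(w)}$ over all $w\in C_1\times\cdots\times C_\ell$ with $w_1=c$. Then the $W_c$, listed by increasing $c$, form an interlacing sequence, and their sum is real-rooted.
\end{lemma}

\begin{proof}
Fix a nonzero complex $t$ with argument $\varphi\in(0,\pi)$. Call nonzero complex numbers $g_1,\ldots,g_n$ a \emph{fan} if their arguments can be chosen so that
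$$
\arg g_1\leq\cdots\leq\arg g_n\leq\arg g_1+\varphi .
$$
Note that if nonzero numbers have arguments in an interval of length less than $\pi$, then their sum is nonzero and has an argument in that interval.

Extend a fan by $g_{n+i}=tg_i$ for $i\in[n]$, with $\arg g_{n+i}=\arg g_i+\varphi$. The arguments still increase weakly. We claim that the sliding sums
$$
h_j=g_{j+1}+\cdots+g_{j+n},\qquad 0\leq j\leq n,
$$
again form a fan. This is clear for $n=1$. For $n>1$ write $h_{j-1}=g_j+N$ and $h_j=N+g_{j+n}$. All the summands involved lie in the sector of angle $\varphi$ from $g_j$ to $g_{j+n}$. Thus
$$
\arg g_j\leq\arg h_{j-1}\leq\arg N\leq\arg h_j\leq\arg g_{j+n}.
$$
Since $h_n=th_0$, the claim follows.

By induction on $\ell$, the numbers $W_c(t)$ form a fan. Indeed, for $\ell=1$ they all equal $1$. For $\ell>1$, let $g_1,\ldots,g_n$ be the fan belonging to $C_2,\ldots,C_\ell$. Then $W_c(t)=h_j$, where $j$ is the number of elements of $C_2$ below $c$, and $j$ increases weakly with $c$. In particular neither $W_c$ nor $\sum_cW_c$ vanishes in the upper half-plane, so these polynomials are real-rooted.

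Finally let $c<d$, and let $\alpha_i$ and $\beta_i$ be the zeros of $W_c$ and $W_d$. The function
$$
\Delta(t)=\sum_i\arg(t-\beta_i)-\sum_i\arg(t-\alpha_i)
$$
is a continuous argument of $W_d/W_c$ on the upper half-plane. By the fan property and connectedness, its values lie in a single interval $[2k\pi,2k\pi+\pi]$. As $t$ tends to a real number $u$ with $W_c(u)W_d(u)\neq0$, the quotient $\Delta(t)/\pi$ tends to $|\{i:\beta_i>u\}|-|\{i:\alpha_i>u\}|$. Taking $u$ large shows that $k=0$. So this difference is always $0$ or $1$, which means that $W_c\ll W_d$.
\end{proof}

Order the pairs $\gamma=(k,x)$, where $x\in[p]$ and $0\leq k<s(x)$, by the value of $k/s(x)+\eps x$. This is the order used in \cite{BL}. Let $A^\gamma_{(P,s)}(t)$ be the part of the sum \eqref{euler} in which $(r(\pi_1),\pi_1)=\gamma$. We say that $P=B_1\oplus\cdots\oplus B_m$ is an \emph{ordinal sum of anti-chains} if the blocks $B_j$ partition $[p]$, and $x\prec y$ exactly when $x$ lies in an earlier block than $y$.

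\begin{theorem}[{cf.\ \cite[Theorem 5.2]{BL}}]\label{ordinal}
Let $P=B_1\oplus\cdots\oplus B_m$ be an ordinal sum of anti-chains, with $s$ constant on each block. Assume that
\begin{equation}\tag{$*$}\label{star}
\mbox{no label in $B_{j+1}$ lies between two labels in $B_j$, for $1\leq j<m$.}
\end{equation}
Then the polynomials $A^\gamma_{(P,s)}(t)$ form an interlacing sequence, and $A_{(P,s)}(t)$ is real-rooted.
\end{theorem}

\begin{proof}
We apply the Lehmer code block by block, as is done for a single anti-chain in \cite{SS,SV}. Let $\tau=(\pi,r)\in\LL(P,s)$. If $\pi_i$ lies in the block $\{b_0<b_1<\cdots\}$, let $e_i$ be the number of smaller elements of this block that follow $\pi_i$ in $\pi$, and put $\pi'_i=b_{e_i}$. Define
$$
w_i=r(\pi_i)/s(\pi_i)+\eps\pi'_i\quad\mbox{for } i\in[p],\qquad w_{p+1}=\delta .
$$
The code $(e_i)$ determines $\pi$. Each $e_i$ ranges freely from $0$ to the number of later positions in its block. The colors $r(\pi_i)$ range freely as well, since $s$ is constant on blocks. Hence $\tau\mapsto w$ is a bijection onto a product $C_1\times\cdots\times C_p\times\{\delta\}$.

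We claim that $\pi_i>\pi_{i+1}$ if and only if $\pi'_i>\pi'_{i+1}$. Inside a block, $\pi_i>\pi_{i+1}$ gives $e_i>e_{i+1}$, while $\pi_i<\pi_{i+1}$ gives $e_i\leq e_{i+1}$. If $\pi_{i+1}$ begins a new block, then $\pi'_{i+1}=\pi_{i+1}$, and by \eqref{star} the labels $\pi_i$ and $\pi'_i$ are on the same side of it. This proves the claim, so the descent set of $w$ is $D(\tau)$. Since also $w_1=\hat r(\pi_1)$, the nonzero $A^\gamma_{(P,s)}$ are the polynomials $W_c$ of Lemma \ref{words}, in the same order.
\end{proof}

\begin{remark}
Condition \eqref{star} holds for natural labelings, for chains with any labeling, and whenever each block is an interval of integers. It is not stated in \cite{BL}. The induction there uses it tacitly, by treating the posets obtained by deleting different elements of the first block as one labeled poset.

The condition cannot simply be dropped. Take $P=\{1,3,5\}\oplus\{2,4\}$ and $s\equiv1$. The linear extensions $13524$, $13542$, $15324$, $15342$ and $31524$, $31542$, $35124$, $35142$ give
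$$
A^{(0,1)}_{(P,s)}(t)=t(1+3t),\qquad A^{(0,3)}_{(P,s)}(t)=t(1+t)^2 .
$$
The zeros $0,-1/3$ and $0,-1,-1$ do not interlace. So the interlacing assertion of \cite[Theorem 5.2]{BL} fails for arbitrary labelings. We do not know whether its real-rootedness assertions hold without \eqref{star}. The results of Section \ref{gener} need no assumption on the labeling.
\end{remark}

\end{document}
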